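\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{The Urysohn width under positive bi-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete Riemannian manifold of dimension at most five with bi-Ricci curvature at least one maps to a graph with fibers of diameter at most $40$. Nothing is assumed about the fundamental group, orientability or bounded geometry. From dimension six on there is no such bound, even for metrics on the sphere. This settles the bi-Ricci case of a question of Kai Xu. We also prove a spectral version of the estimate, and we construct metrics on $\mathbf S^n$ with $m$-intermediate curvature at least one and arbitrarily large Urysohn $(m-1)$-width whenever $(m-1)(n-m-2)\geq 2$.
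\end{abstract}

\maketitle

\section{Introduction}

\subsection{Width and intermediate curvature}
The Bonnet--Myers theorem bounds the diameter of a complete manifold with uniformly positive Ricci curvature. Weaker curvature conditions allow a manifold to be large in some directions, and the number of such directions is measured by the {\it Urysohn width}
$$
\UW_k(M,g)=\inf_{\Phi}\ \sup_{y}\ \diam_g\Phi^{-1}(y),
$$
where $\Phi$ runs over continuous maps from $M$ to simplicial complexes of dimension at most $k$. Unless stated otherwise, our manifolds are connected and have no boundary.

Gromov \cite{Gromov1996} conjectured that a complete $n$-manifold with scalar curvature $R\geq 1$ has $\UW_{n-2}$ bounded in terms of $n$. In dimension three this follows from the work of Gromov--Lawson \cite{GL1983}, Katz \cite{Katz1988}, Liokumovich--Maximo \cite{LM} and Liokumovich--Wang \cite{LW}. A proof for $n\geq4$ is given in the recent preprint \cite{OAI1}.

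Brendle, Hirsch and Johne \cite{BHJ} introduced a family of curvatures lying between Ricci and scalar curvature. For $1\leq m\leq n-1$ and an orthonormal frame $e_1,\dots,e_n$, the {\it $m$-intermediate curvature} is
$$
\C_m(e_1,\dots,e_m)=\sum_{i=1}^m\sum_{j=i+1}^n\sec(e_i,e_j).
$$
We write $\C_m$ for its minimum over the frames at a point. Thus $\C_1$ is the least Ricci curvature, $\C_{n-1}=R/2$, and $\C_2$ is the least {\it bi-Ricci curvature} in the sense of Shen and Ye \cite{SY1996}. Xu \cite{Xu} raised the following question.

\begin{question}\label{Q: Xu}
Does a complete Riemannian manifold with $\C_m\geq 1$ have finite Urysohn $(m-1)$-width?
\end{question}

The statement is empty for closed manifolds, so we also ask for a bound that depends only on the dimension, as in Gromov's conjecture.

For $m=2$, Xu gave a positive answer when $M$ is {\it simply connected} and $n\leq5$, and he found non-compact counterexamples for $n\geq 6$ \cite[Theorems 1.11 and 1.12]{Xu}. Antonelli \cite{Antonelli} obtained width bounds under additional assumptions on Ricci curvature and volume. To our knowledge, the general case of $m=2$ in dimensions four and five has remained open. It does not follow by applying Xu's theorem to the universal cover, because the resulting map need not be equivariant. Our first theorem settles this case.

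\begin{theorem}\label{Thm: main}
Let $3\leq n\leq5$ and let $(M^n,g)$ be a complete Riemannian manifold with $\C_2\geq\lambda>0$. Then there is a continuous map from $M$ to a locally finite graph whose fibers have diameter at most $40/\sqrt\lambda$.
\end{theorem}

In the study of stable minimal hypersurfaces, bi-Ricci curvature is usually positive only in a spectral sense (see \cite{CLMS}). The theorem extends to this setting.

\begin{theorem}\label{Thm: spectral}
Let $n\geq 3$ and $\gamma\geq0$ satisfy $n+\gamma<6$, and put
\begin{equation}\label{Eq: c}
c=n-2+\frac{(n-4)^2}{6-n-\gamma}.
\end{equation}
Let $(M^n,g)$ be a complete Riemannian manifold such that, for some $\lambda>0$,
$$
\int_M\gamma|\nabla\varphi|^2+\C_2\,\varphi^2\ \geq\ \lambda\int_M\varphi^2\quad\text{for all }\varphi\in C_c^\infty(M).
$$
Then there is a continuous map from $M$ to a locally finite graph whose fibers have diameter at most $20\sqrt{c/\lambda}$.
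\end{theorem}

The case $n=3$, $\gamma=2$ says that a complete $3$-manifold with $-4\Delta+R\geq\lambda$ has $\UW_1\leq40/\sqrt\lambda$. This improves the constant $500$ of \cite{OAI3}.

Next we show that in higher dimensions a uniform bound fails already for closed manifolds of the simplest topology.

\begin{theorem}\label{Thm: spheres}
Suppose $(m-1)(n-m-2)\geq2$. For every $L>0$ there is a smooth metric $g$ on $\mathbf S^n$ with $\C_m\geq1$ and $\UW_{m-1}(\mathbf S^n,g)\geq L$.
\end{theorem}

The earlier examples that we know are either non-compact, as in \cite[Theorem 1.12]{Xu} and in the work of Chen and Hong \cite{CH}, or are metrics on $T^m\times\mathbf S^{n-m}$ in the smaller range $(m-2)(n-m-2)>2$ \cite[Corollary 1.5]{Xu}. Our metrics come from closing up warped products of the kind that Xu used.

Combining these theorems with the known results for $m=1$ and $m=n-1$, we obtain the following.

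\begin{corollary}\label{Cor: range}
Let $1\leq m\leq n-1$, and suppose that $m\neq n-2$ or $n\leq4$. The following are equivalent:
\begin{itemize}
\item $\UW_{m-1}$ is uniformly bounded on complete $n$-manifolds with $\C_m\geq1$;
\item $\UW_{m-1}$ is uniformly bounded for metrics on $\mathbf S^n$ with $\C_m\geq1$;
\item $(m-1)(n-m-2)<2$.
\end{itemize}
\end{corollary}

We do not decide the remaining case $m=n-2\geq3$ of Question \ref{Q: Xu}; see Remark \ref{Rem: remaining}.

We now describe the proof of Theorem \ref{Thm: spectral}. The slice-and-dice argument of Chodosh and Li \cite{CL} cuts a manifold along minimal hypersurfaces and then cuts the pieces along free boundary $\mu$-bubbles. In dimension three, the boundary term in the diameter estimate for such a bubble is the mean curvature of the slices, which vanishes. In higher dimensions the estimate involves their second fundamental form, over which we have no control. We therefore avoid free boundaries. After slicing along a maximal family of small minimal hypersurfaces, we pass to the covering space in which the pieces are arranged as a tree. This cover is complete, and all its closed two-sided hypersurfaces separate, so closed $\mu$-bubbles give a map to a tree with small fibers. We restrict this map to one copy of each piece and join the restrictions across the slices. Since the target is a tree, joining increases the diameter of a fiber by at most twice the diameter of a slice, however many slices there are.

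Section 2 contains the estimates for stable hypersurfaces. In Section 3 we construct the cover and prove the results stated above.

\section{Preparations}

The computations in this section are weighted forms of those of Shen--Ye \cite{SY1996} and Xu \cite{Xu}; compare also \cite{CLMS}. We give the proofs because we need local statements with explicit constants.

Fix $n\geq3$ and $\gamma\geq0$ with $\beta:=6-n-\gamma>0$. The constant \eqref{Eq: c} can be written in two ways:
\begin{equation}\label{Eq: two forms}
c=n-2+\frac{(n-4)^2}{\beta}=\gamma+\frac{(2-\gamma)^2}{\beta}.
\end{equation}
Indeed, both expressions equal $(4-(n-2)\gamma)/\beta$. We set
$$
\ell=\pi\sqrt c.
$$
Until the end of Section \ref{Sec: cover}, $(M^n,g)$ is a complete manifold with a smooth function $u>0$ such that
\begin{equation}\label{Eq: supersolution}
-\gamma\Delta_Mu+\C_2\,u\geq u.
\end{equation}
We write $\omega=\gamma\log u$. Condition \eqref{Eq: supersolution} passes to covering spaces.

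\subsection{The stability inequality}
Let $\Sigma\subset M$ be a hypersurface with unit normal $\nu$, second fundamental form $A$ and mean curvature $H$. The symbols $\nabla$ and $\Delta$ refer to $\Sigma$. Given a smooth function $h$, the critical points of
$$
\Omega\mapsto\int_{\partial\Omega}e^\omega-\int_\Omega he^\omega
$$
satisfy $H+\partial_\nu\omega=h$, and their stability operator is
\begin{equation}\label{Eq: L}
\mathcal L\varphi=-\Delta\varphi-\langle\nabla\omega,\nabla\varphi\rangle-\big(|A|^2+\Ric_M(\nu,\nu)-\Hess_M\omega(\nu,\nu)+\partial_\nu h\big)\varphi.
\end{equation}
If $\Sigma$ is closed, connected and stable, then the first eigenfunction $\varphi>0$ satisfies $\mathcal L\varphi\geq0$.

\begin{lemma}\label{Lem: stability}
Suppose that $H+\partial_\nu\omega=h$, $\varphi>0$ and $\mathcal L\varphi\geq0$ on an open subset of $\Sigma$. On this subset the function $f=\log\varphi+\omega$ satisfies
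$$
\Ric_\Sigma(e,e)-\Delta f\ \geq\ \Big(1-\frac\gamma4\Big)|\nabla f|^2+1+\frac{h^2}{c}-|\mathrm dh|
$$
for every unit tangent vector $e$.
\end{lemma}

\begin{proof}
Put $v=\nabla\log u$ and $b=\partial_\nu\log u$, so that $h=H+\gamma b$. By \eqref{Eq: supersolution},
\[
\begin{split}
\Hess_M\omega(\nu,\nu)&=\Delta_M\omega-\Delta\omega-\gamma Hb\\
&\leq\C_2-1-\gamma|v|^2-\gamma b^2-\Delta\omega-\gamma Hb.
\end{split}
\]
Inserting this in $\varphi^{-1}\mathcal L\varphi\geq0$ gives
\begin{equation}\label{Eq: first}
\begin{split}
-\Delta f\geq{}&|\nabla\log\varphi|^2+\gamma\langle v,\nabla\log\varphi\rangle+\gamma|v|^2\\
&+|A|^2+\Ric_M(\nu,\nu)-\C_2+\gamma b^2+\gamma Hb+1-|\mathrm dh|.
\end{split}
\end{equation}
Since $\nabla\log\varphi=\nabla f-\gamma v$, the first line on the right equals
$$
\Big(1-\frac\gamma4\Big)|\nabla f|^2+\gamma\Big|v-\frac12\nabla f\Big|^2.
$$

Let $t=H-A(e,e)$. Then $|A|^2-|Ae|^2\geq t^2/(n-2)$, and the Gauss equation gives
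\[
\begin{split}
\Ric_\Sigma(e,e)+|A|^2+\Ric_M(\nu,\nu)&=\C_2(\nu,e)+|A|^2-|Ae|^2+HA(e,e)\\
&\geq\C_2+\frac{t^2}{n-2}+H^2-Ht\\
&\geq\C_2+\frac{6-n}{4}H^2.
\end{split}
\]
Finally,
$$
\frac{6-n}4H^2+\gamma b^2+\gamma Hb=\frac\beta4H^2+\gamma\Big(b+\frac H2\Big)^2\geq\frac{h^2}{c}.
$$
The last step is the Cauchy--Schwarz inequality applied to $h=\frac{2-\gamma}2H+\gamma(b+\frac H2)$, with the second expression in \eqref{Eq: two forms}. Adding these estimates to \eqref{Eq: first} proves the lemma.
\end{proof}

\subsection{The length estimate}

\begin{lemma}\label{Lem: length}
Let $(\Sigma^{n-1},g_\Sigma)$ be a Riemannian manifold, let $f$ be a smooth function on it, and let $\mu>0$. Let $\alpha$ be a minimizing geodesic segment of $\tilde g=e^{2f}g_\Sigma$. Suppose that at the points of $\alpha$ we have
$$
\Ric_\Sigma(e,e)-\Delta f\geq\Big(1-\frac\gamma4\Big)|\nabla f|^2+\mu
$$
for all unit vectors $e$. Then the $g_\Sigma$-length of $\alpha$ is at most $\ell/\sqrt\mu$.
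\end{lemma}

\begin{proof}
Parametrize $\alpha$ by $g_\Sigma$-arclength and let $T=\alpha'$. The geodesic equation is $\nabla_TT=\nabla^\perp f$, so $f''=\Hess f(T,T)+|\nabla^\perp f|^2$. The formula for the Ricci curvature of a conformal metric then reads
$$
\Ric_{\tilde g}(T,T)=\Ric_\Sigma(T,T)-\Delta f-(n-3)f''.
$$
For every $\chi$ vanishing at the endpoints, the second variation of $\tilde g$-length gives
$$
\int_\alpha\big((n-2)\chi'^2-\Ric_{\tilde g}(T,T)\chi^2\big)e^{-f}\,\mathrm ds\geq0.
$$
Substitute $\chi=e^{f/2}\psi$, use $|\nabla f|^2\geq f'^2$, and integrate the term with $f''$ by parts. We obtain
$$
\mu\int_\alpha\psi^2\leq\int_\alpha(n-2)\psi'^2+(4-n)f'\psi\psi'-\frac\beta4f'^2\psi^2\leq c\int_\alpha\psi'^2,
$$
where we used the first expression in \eqref{Eq: two forms}. Now take $\psi$ to be the first Dirichlet eigenfunction of the interval.
\end{proof}

\subsection{Bubbles in annuli}

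\begin{lemma}\label{Lem: bubble}
Let $p\in M$, $\rho=\dist(p,\cdot)$ and $r>w>5\ell/4$, and suppose that $\sup\rho>r$. There is a compact smooth domain $\Omega$ with
$$
\{\rho\leq r-w\}\subset\operatorname{int}\Omega,\qquad\Omega\subset\{\rho<r\},
$$
such that each component of $\partial\Omega$ has diameter at most $5\ell/3$.
\end{lemma}

\begin{proof}
By smoothing $\rho$ we find a smooth function $t$ with $|\mathrm dt|\leq1$ such that $t<-5\ell/8$ on $\{\rho\leq r-w\}$ and $t>5\ell/8$ on $\{\rho\geq r\}$. We may assume that $0$ and $\pm5\ell/8$ are regular values. On the band $\{|t|<5\ell/8\}$ put
$$
h=-\frac{4\sqrt c}5\tan\frac{4t}{5\sqrt c}.
$$
This function tends to $+\infty$ at the inner boundary and to $-\infty$ at the outer boundary, and
$$
1+\frac{h^2}c-|\mathrm dh|\geq\frac9{25}.
$$
Minimize
$$
\int_{\partial^*\Omega}e^\omega-\int_M(\chi_\Omega-\chi_{\{t<0\}})\,he^\omega
$$
among Caccioppoli sets that agree with $\{t<0\}$ outside a compact subset of the band. In dimensions at most seven this problem has a minimizer with smooth boundary (see \cite[Proposition 2.1]{Zhu2021} and \cite[Section 3]{CL}). Each component of its boundary is closed, two-sided and stable. Lemmas \ref{Lem: stability} and \ref{Lem: length} with $\mu=9/25$ give the diameter bound.
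\end{proof}

\section{Proof of main theorems}

\subsection{Slicing along necks}

\begin{definition}
A {\it neck} is a closed connected two-sided embedded hypersurface $S\subset M$ which satisfies $H+\partial_\nu\omega=0$, has diameter at most $\ell$, and has finite fundamental group. A family of necks is {\it admissible} if its members are pairwise disjoint and their classes in $H_{n-1}(M;\mathbf Z_2)$ are linearly independent.
\end{definition}

By Zorn's lemma there is a maximal admissible family $\mathcal S$, possibly empty. It is locally finite. Indeed, the necks that meet a given compact set lie in a fixed compact smooth domain $K$. Their classes are independent in $H_{n-1}(K;\mathbf Z_2)$, which has finite dimension.

Let $W$ be the manifold with boundary obtained by cutting $M$ along $\mathcal S$. We call its components {\it blocks}. Each $S\in\mathcal S$ gives two components $S^\pm$ of $\partial W$.

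The next lemma is the slicing step of \cite{CL} for a possibly non-compact manifold. As in the pasting lemma of \cite{Zhu2022}, we introduce a distant mean convex barrier and then show that the hypersurface we need stays away from it.

\begin{lemma}\label{Lem: slicing}
Every closed connected two-sided embedded hypersurface in the interior of a block separates that block.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_0$ does not separate the block $W_0$. Then some loop $\sigma$ in the interior of $W_0$ crosses $\Sigma_0$ exactly once. Let $U$ be the open $2\ell$-neighborhood of $\sigma$ in $W_0$.

Choose a proper smooth function $W_0\to[0,\infty)$ that is constant near each boundary component, and let $V$ be the sublevel set of a large regular value. Then $V$ is compact and contains $\Sigma_0\cup\overline U$. Its boundary consists of finitely many components of $\partial W_0$ and of a closed hypersurface $\partial'V$, possibly empty, which is disjoint from $\partial W_0\cup\Sigma_0\cup\overline U$. Change $\omega$ in a thin collar of $\partial'V$ to a function $\omega'$ with large outward normal derivative. In the metric
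$$
g'=e^{2\omega'/(n-1)}g,
$$
the hypersurface $\partial'V$ is strictly mean convex and the rest of $\partial V$ is minimal.

We minimize $g'$-area in $V$ in the homology class of $\Sigma_0$. Since $M$ may be non-orientable, we use normally oriented integral cycles, that is, cycles with coefficients in the orientation local system. The compactness and regularity theorems for these are the same as for ordinary integral cycles. By the maximum principle \cite{SW,White}, the minimizer is the sum of a cycle supported in $\partial V$ and a cycle with compact support in the interior. As $n\leq7$, the latter is a finite sum, with integer multiplicities, of disjoint smooth closed connected two-sided stable minimal hypersurfaces. Its intersection number with $\sigma$ is $\pm1$. Hence one of these hypersurfaces, say $S$, has odd intersection number with $\sigma$.

We claim that $S$ is a neck. Let $\varphi>0$ be the first eigenfunction on $S$ of the operator \eqref{Eq: L}, with $h=0$ and with $\omega'$ in place of $\omega$. Put $f=\log\varphi+\omega'$. By Lemma \ref{Lem: stability}, the hypothesis of Lemma \ref{Lem: length} holds with $\mu=1$ on $S\cap U$. Fix $x\in S\cap\sigma$ and join it to any $y\in S$ by a minimizing geodesic of $e^{2f}g|_S$. If this curve had $g$-length greater than $\ell$, then an initial segment of length slightly greater than $\ell$ would lie in $U$, contrary to Lemma \ref{Lem: length}. Therefore $S\subset U$.

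It follows that $H+\partial_\nu\omega=0$ on $S$, and that Lemma \ref{Lem: length} applies on all of $S$ and on its universal cover. Both have diameter at most $\ell$, so $\pi_1(S)$ is finite. This proves the claim.

The neck $S$ is disjoint from the members of $\mathcal S$. Its class is independent of theirs, because $\sigma$ has odd intersection number with $S$ and misses all of them. This contradicts the maximality of $\mathcal S$.
\end{proof}

\subsection{The covering argument}\label{Sec: cover}
Let $\Gamma$ be the graph with one vertex for each block and one edge for each member of $\mathcal S$. Choose disjoint, locally finite tubular neighborhoods of the necks. Projecting these onto the edges, and sending the rest of each block to its vertex, defines a map $M\to\Gamma$ that is surjective on fundamental groups. Let $\hat M\to M$ be the pullback of the universal cover of $\Gamma$. Then $\hat M$ is connected and complete, and it satisfies \eqref{Eq: supersolution}. It consists of copies of the blocks, glued along copies of the necks in the pattern of a tree.

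\begin{lemma}\label{Lem: separation}
Every closed connected two-sided embedded hypersurface $\Sigma\subset\hat M$ separates $\hat M$.
\end{lemma}

\begin{proof}
Let $\vartheta:\hat M\to\mathbf R/\mathbf Z$ be a smooth map that winds once across a tubular neighborhood of $\Sigma$ and vanishes elsewhere. It suffices to show that $\vartheta$ induces the zero map on $H_1(\hat M;\mathbf Z)$. Since the blocks are glued along connected hypersurfaces in the pattern of a tree, this group is generated by loops that lie in single blocks.

Let $W_0\subset\hat M$ be a block. Only finitely many components of $\partial W_0$ meet the support of $\vartheta$. Each has finite fundamental group, so on its collar we can lift $\vartheta$ to a real function and multiply the lift by a cutoff function. Thus $\vartheta|_{W_0}$ is homotopic to a smooth map with compact support in the interior of $W_0$. The preimage of a nonzero regular value is a closed two-sided hypersurface, and its components separate $W_0$ by Lemma \ref{Lem: slicing}. Every loop in $W_0$ therefore has zero intersection number with it, as required.
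\end{proof}

The proof of the next proposition follows the argument for simply connected manifolds in \cite{GL1983,CL,Xu}, with Lemma \ref{Lem: separation} in place of simple connectivity.

\begin{proposition}\label{Prop: tree}
For every $D>25\ell/6$ there is a proper continuous map $\Psi$ from $\hat M$ to a locally finite tree $T$ whose fibers have diameter at most $D$.
\end{proposition}

\begin{proof}
Choose $w>5\ell/4$ and $\epsilon>0$ with $2(w+2\epsilon)+5\ell/3\leq D$. Fix $p\in\hat M$, let $\rho=\dist(p,\cdot)$, and take a Morse function $\rho_1$ with $|\rho_1-\rho|<\epsilon$. It is proper. Let $\Psi:\hat M\to T$ be the map to its Reeb graph, whose fibers are the components of the level sets of $\rho_1$. The map $\Psi$ is proper and $T$ is locally finite. By Lemma \ref{Lem: separation} every edge of $T$ separates, so $T$ is a tree.

Let $Z$ be a component of $\{\rho_1=r+\epsilon\}$, so that $r<\rho<r+2\epsilon$ on $Z$. If $r\leq w$, then $\diam Z\leq2(w+2\epsilon)$. Otherwise let $\Omega\subset\hat M$ be given by Lemma \ref{Lem: bubble}. A generic path from $p$ to a point of $Z$ crosses $\partial\Omega$ an odd number of times, so it crosses some component $\Sigma$ of $\partial\Omega$ an odd number of times. Now $\Sigma$ separates $\hat M$, and $Z$ is connected and disjoint from $\Sigma$. Hence $\Sigma$ separates all of $Z$ from $p$.

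A minimizing geodesic from any $z\in Z$ to $p$ therefore meets $\Sigma$. Since $\rho>r-w$ on $\Sigma$, it does so within distance $w+2\epsilon$ of $z$. As $\diam\Sigma\leq5\ell/3$, we conclude that $\diam Z\leq D$.
\end{proof}

We now pass from $\hat M$ back to $M$.

\begin{proposition}\label{Prop: descent}
For every $D'>37\ell/6$ there is a continuous map from $M$ to a locally finite graph whose fibers have diameter at most $D'$.
\end{proposition}

\begin{proof}
Write $D'=D+2\ell+2\epsilon$ with $D>25\ell/6$ and $\epsilon>0$, and let $\Psi:\hat M\to T$ be given by Proposition \ref{Prop: tree}. For each block $W_a$ choose one copy of it in $\hat M$ and a separate copy $T_a$ of $T$. Restricting $\Psi$ gives a proper map
$$
\Psi_0:W\to\bigsqcup_aT_a.
$$
The covering map does not increase distances, so each fiber of $\Psi_0$ projects to a set of diameter at most $D$ in $M$.

Let $M'$ be obtained from $W$ by attaching a cylinder $S\times[-2,2]$ for each $S\in\mathcal S$, with $S\times\{\pm2\}$ glued to $S^\pm$. Let $\pi:M'\to M$ collapse the cylinders onto the necks. Using sufficiently thin tubular neighborhoods of the necks, we obtain a homeomorphism $\iota:M\to M'$ such that $\pi\circ\iota$ moves every point by less than $\epsilon$.

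The set $\Psi_0(S^\pm)$ is a compact connected subset of a tree, so it is contractible. Choose a point $t_S^\pm$ in it. Let $G$ be the graph obtained from $\bigsqcup_aT_a$ by adding, for each $S\in\mathcal S$, an edge from $t_S^-$ to $t_S^+$. It is locally finite because $\Psi_0$ is proper. Extend $\Psi_0$ to a continuous map $\Phi:M'\to G$ as follows.
\begin{itemize}
\item On $S\times[1,2]$, use a homotopy {\it inside} $\Psi_0(S^+)$ between the constant map $t_S^+$ and $\Psi_0|_{S^+}$.
\item On $S\times[-2,-1]$, do the same for $S^-$.
\item Project $S\times[-1,1]$ onto the new edge.
\end{itemize}

Let $t\in G$. If $t$ lies in the interior of a new edge, then $\pi(\Phi^{-1}(t))$ is a single neck. Otherwise $t\in T_a$ for some $a$. In this case $\Phi^{-1}(t)$ can meet the cylinder over $S$ only if $t\in\Psi_0(S^+)\cup\Psi_0(S^-)$, and then $S$ meets the set $Z_t=\pi(\Psi_0^{-1}(t))$. So $\pi(\Phi^{-1}(t))$ lies in the union of $Z_t$ with the necks that meet $Z_t$, and this union has diameter at most $D+2\ell$. The fibers of $\Phi\circ\iota$ thus have diameter at most $D+2\ell+2\epsilon=D'$.
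\end{proof}

\subsection{Proof of Theorem \ref{Thm: spectral} and Theorem \ref{Thm: main}}

\begin{proof}[Proof of Theorem \ref{Thm: spectral}]
Fix $0<\lambda'<\lambda$. We first find a smooth function $u>0$ with
$$
-\gamma\Delta_Mu+\C_2\,u\geq\lambda'u.
$$
If $\gamma=0$, take $u=1$. If $\gamma>0$, choose a smooth function $P$ with $\C_2\leq P\leq\C_2+\lambda-\lambda'$. The operator $-\gamma\Delta_M+P-\lambda$ is nonnegative, so it has a smooth positive supersolution $u$. For closed $M$ this is the first eigenfunction, and for non-compact $M$ it is given by \cite[Theorem 1]{FCS}.

The metric $\lambda'g$ now satisfies \eqref{Eq: supersolution}. By Proposition \ref{Prop: descent}, any number greater than $\frac{37\pi}6\sqrt{c/\lambda'}$ bounds the $g$-diameters of the fibers of some map to a locally finite graph. Since $37\pi/6<20$, it remains to take $\lambda'$ close to $\lambda$.
\end{proof}

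\begin{proof}[Proof of Theorem \ref{Thm: main}]
Apply Theorem \ref{Thm: spectral} with $\gamma=0$. For $n=3,4,5$ we have $c=4/3$, $2$, $4$ respectively.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: spheres} and Corollary \ref{Cor: range}}
The following proposition turns a compact domain into a closed manifold with controlled intermediate curvature. In this subsection $\nabla$ and $\Delta$ refer to the manifold $B$.

\begin{proposition}\label{Prop: closing}
Let $m,q\geq2$. Let $F$ be a smooth function on a Riemannian manifold $(B^m,g_B)$ such that $\{F\geq0\}$ is compact and $0$ is a regular value. Suppose that
\begin{equation}\label{Eq: base}
\frac12R_B-q\,\frac{\Delta\sqrt F}{\sqrt F}\geq2\quad\text{on }\{F>0\}.
\end{equation}
Then for all small $\epsilon>0$ the closed hypersurface
$$
M_\epsilon=\{(x,y)\in B\times\mathbf R^{q+1}:\ |y|^2=\epsilon^2F(x)\},
$$
with the induced metric, satisfies $\C_m\geq1$.
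\end{proposition}

\begin{proof}
All constants below depend only on $g_B$, $F$ and $q$. Put
$$
N=\sqrt{4F+\epsilon^2|\nabla F|^2},\qquad s=\frac{\epsilon^2|\nabla F|^2}{N^2}\in[0,1].
$$
The unit normal of $M_\epsilon$ is $\nu=N^{-1}(-\epsilon\nabla F,2y/\epsilon)$, and $|\mathrm dx(\nu)|^2=s$. On a tangent space $\mathcal T$ of $M_\epsilon$, the second fundamental form is
$$
A=\frac2{\epsilon N}(\Pi-\epsilon^2E),\qquad\Pi=|\mathrm dy|^2,\quad E=\frac12\Hess F(\mathrm dx,\mathrm dx).
$$
The eigenvalues of $\Pi$ on $\mathcal T$ are $1$ ($q$ times), $s$ (once) and $0$ ($m-1$ times). The first $q$ eigenvectors lie in the kernel of $\mathrm dx$.

Let $e_1,\dots,e_m\in\mathcal T$ be orthonormal, and let $\mathcal Q\subset\mathcal T$ be the $q$-plane orthogonal to them. For a subspace $\mathcal V$, let $\kappa(\mathcal V)$ be the sum of the sectional curvatures of $B\times\mathbf R^{q+1}$ over the unordered pairs in an orthonormal basis of $\mathcal V$. Let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues. The Gauss equation gives
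\begin{equation}\label{Eq: Gauss}
\C_m(e_1,\dots,e_m)=\kappa(\mathcal T)-\kappa(\mathcal Q)+\sigma_2(A)-\sigma_2(A|_{\mathcal Q}).
\end{equation}

Let $\delta=\tr_{\mathcal Q}|\mathrm dx|^2=q-\tr_{\mathcal Q}\Pi\geq0$. Then
$$
\kappa(\mathcal T)=\frac12R_B+O(s),\qquad\kappa(\mathcal Q)=O(\delta),\qquad E|_{\mathcal Q}=O(\delta).
$$
On $\mathcal T$ we have $\tr E=\frac12\Delta F+O(s)$ and $\langle\Pi,E\rangle=O(s)$. Therefore
$$
\sigma_2(\Pi-\epsilon^2E)=\frac{q(q-1)}2+qs-\frac q2\epsilon^2\Delta F+O(\epsilon^2s+\epsilon^4).
$$
The eigenvalues $\mu_i$ of $\Pi|_{\mathcal Q}$ lie in $[0,1]$, so $\mu_i\mu_j\leq(\mu_i+\mu_j)/2$. It follows that
$$
\sigma_2\big((\Pi-\epsilon^2E)|_{\mathcal Q}\big)\leq\frac{q-1}2(q-\delta)+O(\epsilon^2\delta).
$$
Insert these estimates in \eqref{Eq: Gauss}. Since $q\geq2$ and $N$ is bounded, the terms containing $\delta$ have a nonnegative sum when $\epsilon$ is small. We are left with
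\begin{equation}\label{Eq: lower}
\C_m\geq\frac{4q|\nabla F|^2}{N^4}-\frac{2q\Delta F}{N^2}+\frac12R_B-C\,\frac{s+\epsilon^2}{N^2}.
\end{equation}

Near $\{F=0\}$ the function $|\nabla F|$ has a positive lower bound, so there the right side is at least $C_1^{-1}N^{-4}-C_1N^{-2}$. Hence we can fix $\eta>0$ such that it is at least $1$ on $\{0\leq F\leq\eta\}$ for all small $\epsilon$. On $\{F\geq\eta\}$ the right side of \eqref{Eq: lower} converges uniformly, as $\epsilon\to0$, to
$$
\frac{q|\nabla F|^2}{4F^2}-\frac{q\Delta F}{2F}+\frac12R_B.
$$
This is the left side of \eqref{Eq: base}, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: spheres}]
Put $q=n-m$ and $k=m-1$, so that $k(q-2)\geq2$. On $\mathbf R^m=\mathbf R\times\mathbf R^k$ consider the metric
$$
g_B=\mathrm dr^2+e^{2r^2}g_{\mathbf R^k},
$$
which is at least the Euclidean metric. It satisfies $\frac12R_B=-2k-2k(k+1)r^2<0$. The function $v_0=e^{-kr^2/2}$ satisfies $-\Delta v_0=(k+k^2r^2)v_0$, and so
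\begin{equation}\label{Eq: model}
\frac12R_B-q\,\frac{\Delta v_0}{v_0}=k(q-2)+k\big(k(q-2)-2\big)r^2\geq2.
\end{equation}

Let $B$ be an open Euclidean ball that contains the cube $[0,L]^m$, equipped with the metric $g_B$. Let $v>0$ be the first Dirichlet eigenfunction of $-q\Delta+\frac12R_B$ on $B$. By \eqref{Eq: model}, its eigenvalue $\mu$ is at least $2$. In particular $-\Delta v>0$. By the Hopf lemma, every small $\tau>0$ is a regular value of $v$, and $\{v\geq\tau\}$ is diffeomorphic to a closed ball and contains the cube. Fix such a $\tau$ and put $F=v^2-\tau^2$. Since $\sqrt F$ is a concave function of $v$, on $\{F>0\}$ we have
$$
-q\,\frac{\Delta\sqrt F}{\sqrt F}\geq\frac{v^2}{F}\cdot\frac{-q\Delta v}{v}\geq\frac{-q\Delta v}{v}=\mu-\frac12R_B.
$$
So \eqref{Eq: base} holds, and $M_\epsilon$ has $\C_m\geq1$ for small $\epsilon$.

After we identify $\{F\geq0\}$ with the closed unit ball, $F$ becomes a smooth positive multiple of $1-|x|^2$. Rescaling $y$ then gives a diffeomorphism from $M_\epsilon$ to $\mathbf S^n$.

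Fix a unit vector $y_0\in\mathbf R^{q+1}$. The map $x\mapsto(x,\epsilon\sqrt{F(x)}\,y_0)$ from the Euclidean cube $[0,L]^m$ to $M_\epsilon$ is continuous and does not decrease distances. By Lebesgue's covering lemma, every continuous map from this cube to an $(m-1)$-dimensional complex has a fiber that meets two opposite faces. Hence $\UW_{m-1}(M_\epsilon)\geq L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: range}]
The first statement contains the second, and the second implies the third by Theorem \ref{Thm: spheres}. Under our assumption on $(n,m)$, the third statement leaves the following cases:
\begin{itemize}
\item $m=1$, where the bound is the Bonnet--Myers theorem;
\item $m=2$ and $3\leq n\leq5$, where it is Theorem \ref{Thm: main};
\item $m=n-1$ and $n\geq4$, where it is \cite[Theorem 1.1]{OAI1}: every complete $n$-manifold with $R\geq1$ has $\UW_{n-2}\leq C_n$.
\end{itemize}
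The last case is the only place in this paper where \cite{OAI1} is used.
\end{proof}

\begin{remark}\label{Rem: remaining}
Take $q=2$ in Proposition \ref{Prop: closing}. Let $B^m$ be a closed manifold with $-4\Delta+R_B\geq4$, and let $\sqrt F$ be the first eigenfunction of this operator. Then $M_\epsilon$ has dimension $m+2$, satisfies $\C_m\geq1$, and has $\UW_{m-1}(M_\epsilon)\geq\UW_{m-1}(B)$. A uniform bound in the open case $m=n-2$ would therefore bound the codimension-one width of all such $B$. In arbitrary dimension, the only proof of the latter bound that we know is through the spectral width theorem of \cite{OAI2}.
\end{remark}

\end{document}
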